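# The Two-Loop Anomalous Dimension of the Radiative Gluon Jet Function for $gg\to h$ via a Light Quark Loop

Claude

*Autonomous unpublished manuscript*

## Abstract

**The radiative gluon jet function controls soft-quark logarithms in $gg\to h$ and in other processes at next-to-leading power. The function is known at two loops, but its non-local anomalous dimension has been known only at one loop. We derive the complete two-loop anomalous dimension in closed form. Besides terms inherited from the photon jet function, it contains a new three-body kernel, which we obtain by solving the Dirac equation in the field of a light-like cusp. The result determines the evolution of the jet function at next-to-leading order and all of its three-loop logarithms except the single one.**

## 1 Introduction

In soft-collinear effective theory, the emission of a soft quark from an energetic one is described by a radiative jet function. The version with an external gluon, $J_g$, enters the light-quark contribution to $gg\to h$ [1–3] and the endpoint factorization of off-diagonal channels [4]. Its renormalization mixes different virtualities, so resummation requires a whole evolution kernel.

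For an external photon this kernel is well understood. It follows from the evolution of the $B$-meson distribution amplitude, and is known at one [5], two [6,7] and, recently, three loops [8,9]. The gluon case lags behind. The two-loop function and its one-loop kernel were presented in [1] and in detail in [2]. The latter paper identifies the two-loop kernel as the missing ingredient for evolution at next-to-leading order, and can extract only its integral. Beneke, Ji and Wang [10] renormalized the associated soft operator at one loop and proposed an ansatz for higher orders. They found that it misses the two-loop consistency condition by a constant. To our knowledge, the two-loop kernel has not been determined since.

We derive it here. A colour decomposition shows that only one function is missing beyond the photon kernel. This function can be isolated in an abelian limit, in which the soft quark moves in a classical field. That picture is borrowed from the flux tube between light-like Wilson lines [11,12]. Our inputs are the soft-collinear factorization that defines the anomalous dimension, the two-loop photon kernel, and the two-loop jet function. The main result is given in (24) and (25).

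## 2 General properties of the radiative jet function

Let $n^2=\bar n^2=0$, $n\cdot\bar n=2$ and $d=4-2\epsilon$. In the conventions of [2],

$$
\int d^dy\,e^{ip_s\cdot y_-}\langle g(k,a)|\,T\,(W_n^\dagger i\slashed D_n^\perp\xi_n)(y)\,(\bar\xi_nW_n)(0)\,|0\rangle
=g_st^a\,\slashed\varepsilon_\perp^*\frac{\slashed n}{2}\,\frac{i\bar n\cdot k}{p^2+i0}\,J_g(p^2),
\tag{1}
$$

where $\xi_n$ and $W_n$ are the collinear quark field and Wilson line, $p^2=\omega\,\bar n\cdot k$ and $\omega=n\cdot p_s$. We renormalize in the $\overline{\rm MS}$ scheme and leave the prefactor $g_s$ bare ("scheme 1" of [2]). The anomalous dimension and its Mellin transform are defined by

$$
\frac{dJ_g(p^2,\mu)}{d\ln\mu}=-\int_0^\infty\!dx\,\gamma(p^2,xp^2)\,J_g(xp^2,\mu),\qquad
\tilde\gamma(L,\eta)=\int_0^\infty\!dx\,x^\eta\,\gamma(p^2,xp^2),
\tag{2}
$$

with $L=\ln[(-p^2-i0)/\mu^2]$. We expand $\tilde\gamma=\sum_na_s^n\tilde\gamma^{(n)}$, where $a_s=\alpha_s/4\pi$. A term is called *local* if it does not depend on $\eta$, and $\simeq$ denotes equality up to local terms. We also use

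$$
H(\eta)=\gamma_E+\partial_\eta\ln\Gamma(1+\eta),\qquad \Sigma(\eta)=H(\eta)+H(-\eta).
$$

The Lange–Neubert kernel $\Gamma(1,x)=\big[\frac{\theta(1-x)}{1-x}+\frac{\theta(x-1)}{x(x-1)}\big]_+$ has Mellin transform $-\Sigma(\eta)$.

The anomalous dimension of the photon jet function is [6,7]

$$
\gamma_{\rm ph}=(\Gamma_FL-\gamma')\,\delta(1-x)+\Gamma_F\,\Gamma(1,x)+4C_Fa_s^2\,\frac{h(x)}{1-x}\,\theta(1-x)+\mathcal O(a_s^3),
\tag{3}
$$

$$
h(x)=\ln x\left[\beta_0+2C_F\Big(\ln x-\frac{1+x}{x}\ln(1-x)-\frac32\Big)\right].
$$

Here $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$. The cusp anomalous dimension in the representation $R$ is $\Gamma_R=4C_Ra_s(1+K_1a_s+K_2a_s^2+\dots)$, with $K_1=(\frac{67}9-\frac{\pi^2}3)C_A-\frac{20}9T_Fn_f$ and $K_2$ given in [13]. The Mellin transform of $h(x)\theta(1-x)/(1-x)$ is

$$
\tilde h(\eta)=-\beta_0H'+C_F\,\mathcal R(\eta),\qquad \mathcal R=3H'+2(H/\eta)'-4HH'.
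\tag{4}
$$

### 2.1 The soft operator

The two-loop poles of $J_g$ fix $\tilde\gamma^{(2)}$ only at $\eta=0$. The dependence on $\eta$ is fixed by factorization [2,3,10]. After soft gluons are decoupled, the jet function enters amplitudes as $\int_0^\infty dz\,\hat J(z)\,O(z)$, with

$$
O(z)=\bar q(zn/2)\,\slashed n\,\mathcal S_n(z)\,t^a\,\mathcal S_n^\dagger(0)\,\mathcal S_{n'}(0),\qquad
\int_0^\infty dz\,e^{i\omega z/2}\hat J(z)\propto\frac{J_g(p^2)}{\omega+i0}.
\tag{5}
$$

The $\mathcal S$ are soft Wilson lines. The operator consists of a quark at $z$, an adjoint line from $z$ to infinity, and a fundamental line from $z$ to the origin which continues along a second direction $n'$. Since $J_g$ is process independent, $n'$ may be chosen freely. The other factors in the amplitude do not depend on $z$, and neither do the subtractions needed for the semi-infinite lines [10]. They affect only local terms.

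Suppose that $dO/d\ln\mu=-\mathcal KO$, with $\mathcal Kz^{\eta-1}=[\lambda\ln z+\mathcal E(\eta)]z^{\eta-1}$. Scale independence of the amplitude requires $\hat J$ to evolve with the transposed kernel, which multiplies $z^{-\eta}$ by the same bracket. The Fourier transform of $z^{-\eta}$ is $\Gamma(1-\eta)(-i\omega/2)^{\eta-1}$, so $\ln z$ becomes $H(-\eta)$ plus a local term. Hence

$$
\tilde\gamma\simeq-\mathcal E(\eta)-\lambda\,H(-\eta).
\tag{6}
$$

### 2.2 Colour decomposition

We now allow arbitrary representations for the quark ($\mathbf T_q$), the line through the origin ($\mathbf T_0$) and the line to infinity ($\mathbf T_\infty$). By colour conservation the dipoles

$$
X=-\mathbf T_q\cdot\mathbf T_0,\qquad Y=-\mathbf T_q\cdot\mathbf T_\infty,\qquad V=-\mathbf T_0\cdot\mathbf T_\infty
$$

are numbers, and the three Casimirs are $X+Y$, $X+V$ and $Y+V$. The gluon jet function corresponds to $X=C_F-C_A/2$ and $Y=V=C_A/2$.

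Commuting generators along each line reduces the colour factor of any two-loop diagram or counterterm to three types:

- a product of two dipoles;
- a dipole times $C_A$ or $T_Fn_f$;
- the structure $f^{abc}\mathbf T_q^a\mathbf T_0^b\mathbf T_\infty^c$, which is proportional to $[X,Y]$ and vanishes.

Thus $\tilde\gamma^{(2)}$ is a quadratic form in $X,Y,V$, plus $C_A$ and $T_Fn_f$ times linear forms. The coefficients do not depend on the gauge group or the representations. Up to local terms, they are constrained by four special cases.

1. In a $U(1)\times U(1)$ theory without fermion loops only the quadratic form survives. Choose the basis so that the quark is neutral under the second factor. The second photon then couples to one unbroken Wilson line and produces a $z$-independent factor. Varying this charge changes $V$ at fixed $X$ and $Y$. The quadratic form therefore does not depend on $V$.
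2. For a colourless quark, $X=Y=0$, the quark field is free. This removes $C_AV$ and $T_Fn_fV$.
3. If the line through the origin is colourless, $X=V=0$, the kernel commutes with translations in $z$ and is diagonal in $\omega$. This removes $Y^2$, $C_AY$ and $T_Fn_fY$.
4. For $Y=V=0$ we have the photon case (3) with $C_F=X$. This fixes $X^2$, $C_AX$ and $T_Fn_fX$.

Only the coefficient of $XY$ remains. Writing it as $4\mathcal R+8\tilde g$, we obtain

$$
\tilde\gamma^{(2)}\simeq-4XK_1\Sigma+4X\big[-\beta_0H'+(X+Y)\mathcal R\big]+8XY\,\tilde g(\eta).
\tag{7}
$$

At one loop the same argument gives $\tilde\gamma^{(1)}\simeq-4X\Sigma$, in agreement with [1,2]. In an abelian theory without fermion loops and with $Y=-X$, equation (7) reduces to $-8X^2\tilde g$. We compute $\tilde g$ in this limit.

## 3 Calculation of the three-body kernel

Give the quark a $U(1)$ charge $e$ and the line through the origin a charge $Q$, so that $X=eQ$ and $Y=e^2-eQ$. We choose $n'=\bar n$ and let $e\to0$ at fixed $X$.

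The Wilson lines split into a cusp of charge $Q$, which does not depend on $z$, and a line of charge $e$ from $z$ to infinity. The Gaussian photon integral turns the cusp into a constant factor and a classical field. All remaining photon exchanges are suppressed by $e^2$. We are left with the Dirac equation in this field. By charge conjugation we may use $q$ in place of $\bar q$.

For a point $y$, let $u=\bar n\cdot y$, $v=n\cdot y$, $s=-y_\perp^2$ and $\rho=-y^2=s-uv$. The light ray is $v=s=0$, $u=z>0$. The covariant derivative is $D=\partial-\mathcal A$, where in Feynman gauge

$$
\mathcal A_\mu=\frac{g_s^2X\,\Gamma(1-\epsilon)}{8\pi^{2-\epsilon}}\int_0^\infty\!d\alpha\left[\frac{\bar n_\mu}{(\rho+\alpha u+i0)^{1-\epsilon}}-\frac{n_\mu}{(\rho+\alpha v+i0)^{1-\epsilon}}\right]
=\frac{\kappa}{\epsilon}\Big(\frac{n_\mu}{v}-\frac{\bar n_\mu}{u}\Big),
\tag{8}
$$

$$
\kappa(\rho)=\kappa_0\,e^{\epsilon\gamma_E}\Gamma(1-\epsilon)\Big(\frac{\mu^2\rho}{4}\Big)^{\epsilon}\equiv\kappa_0\Big(\frac{\rho}{\rho_0}\Big)^{\epsilon},\qquad \kappa_0=2Xa_s .
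$$

The scale $\rho_0$ is finite as $\epsilon\to0$.

The pole in (8) is an infrared pure-gauge term. Cutting the lines at a large distance $\Lambda$ adds the gradient of $[\kappa(\Lambda u)-\kappa(\Lambda v)]/\epsilon^2$ and makes the potential finite. Up to a finite factor, this gauge transformation is $(u/v)^{\kappa_0/\epsilon}$. The field $q'=(u/v)^{\kappa_0/\epsilon}q$ is therefore finite away from the Wilson lines. On the ray, $n\cdot\mathcal A$ vanishes in dimensional regularization. The line of charge $e$ is then trivial, and the bare operator is $\slashed nq$ evaluated on the ray.

We renormalize this operator through the light-ray operator product expansion [14] of $q'$, for $v,s\to0$ at fixed $u$ and $v/s$. For an incoming wave that depends only on $u$, all corrections to the operator itself are scaleless. The bare coefficient function is therefore the Born series of the Dirac equation for such a wave, and its poles determine the $Z$-factor.

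Take the incoming wave $u^{\eta-1}\chi$, with $\slashed{\bar n}\chi=0$. Transverse rotation symmetry implies $q=f\chi-\frac12b\,\slashed y_\perp\slashed n\chi$, so that $\slashed nq=f\slashed n\chi$. The Dirac equation becomes

$$
\partial_sf=\Big(\partial_u+\frac{\kappa}{\epsilon u}\Big)b,\qquad
\Big(\partial_v-\frac{\kappa}{\epsilon v}\Big)f=(s\partial_s+1-\epsilon)\,b.
\tag{9}
$$

Boost invariance gives $f=u^{\eta-1}\hat F(\rho,t)$ and $b=u^\eta\hat B(\rho,t)/s$, where $t=e^\ell=uv/\rho$. With $\vartheta=\rho\partial_\rho$ we have $s\partial_s=(1+t)(\vartheta-\partial_\ell)$ and $v\partial_v=(1+t)\partial_\ell-t\vartheta$. Hence

$$
\begin{aligned}
(1+t)(\vartheta-\partial_\ell)\hat F&=\big[\eta+\kappa/\epsilon+(1+t)\partial_\ell-t\vartheta\big]\hat B,\\
(1+t)\big[(1+t)\partial_\ell-t\vartheta-\kappa/\epsilon\big]\hat F&=t\big[(1+t)(\vartheta-\partial_\ell)-\epsilon\big]\hat B.
\end{aligned}
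$$

We solve for the $\ell$-derivatives and substitute $(\hat F,\hat B)=e^{\kappa\ell/\epsilon+\kappa/\epsilon^2}(F,B)$. In terms of $N=\eta+2\kappa/\epsilon$, all explicit poles disappear:

$$
\partial_\ell F=\frac{t}{1+t}\,(\vartheta+\kappa\ell+N-\epsilon)B,\qquad
\Big(\partial_\ell+N-\frac{\epsilon t}{1+t}\Big)B=(\vartheta+\kappa\ell)F.
\tag{10}
$$

The boundary conditions follow from the Feynman-parameter form of the Born terms. The only squared distances that occur are $\rho+\alpha v$, $\rho+\alpha'u$ and $\alpha\alpha'$, with $\alpha,\alpha'\ge0$. All denominators are therefore of the form $\alpha_1\rho+\alpha_2v+\alpha_3+i0$ with $\alpha_i\geq0$, and the incoming wave is probed only at positive $u$. At fixed $u>0$, each Born term is thus analytic for $\rho$ and $v$ in the upper half-plane. Its dependence on $t$ is then analytic for $|\arg t|<\pi$.

The endpoints $\ell=\pm i\pi$ are the physical points $y_\perp=0$ with $v<0$ and $v>0$. They lie off the Wilson lines. Near them, (10) allows $B\sim1+t$ or $B\sim(1+t)^\epsilon$. The second behaviour gives $q\sim\slashed y_\perp s^{\epsilon-1}$, which would require a source $\delta^{(d-2)}(y_\perp)$ in the Dirac equation. We conclude that

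$$
B=0\quad\text{at}\quad\ell=\pm i\pi .
\tag{11}
$$

We use (11) through the average

$$
\langle\phi\rangle=\frac1I\int_{-i\pi}^{i\pi}\frac{d\ell}{2\pi i}\,e^{N\ell}(1+t)^{-\epsilon}\phi,\qquad
I=\frac{\Gamma(1-\epsilon)}{\Gamma(1-N)\,\Gamma(1+N-\epsilon)},
\tag{12}
$$

which is normalized to $\langle1\rangle=1$ by Cauchy's beta integral. With this weight, the left-hand side of the second equation in (10) is a total derivative. Therefore $\langle(\vartheta+\kappa\ell)F\rangle=0$. We expand

$$
F=\Xi\,(1+\kappa F_1+\dots),\qquad B=\Xi\,(\kappa B_1+\dots),\qquad \vartheta\ln\Xi=\kappa E_1+\kappa^2E_2+\dots,
\tag{13}
$$

with $\langle F_n\rangle=0$. The $F_n$ and $B_n$ depend on $(N,\ell,\epsilon)$, and the $E_n$ on $(N,\epsilon)$. On functions of $N$ and $\kappa$ one has $\vartheta=2\kappa\partial_N+\epsilon\kappa\partial_\kappa$.

At each order in $\kappa$ and $\epsilon$, the second equation in (10) and the two conditions (11) determine $B_n$ and $E_n$. The first equation and $\langle F_n\rangle=0$ then determine $F_n$. All integrals in this recursion converge. The solution is thus unique, and $F_n$, $B_n$ and $E_n$ have no poles in $\epsilon$.

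### 3.1 One-loop expression

At order $\kappa$, the system (10) reads

$$
\partial_\ell F_1=\frac{Nt}{1+t}B_1,\qquad \Big(\partial_\ell+N-\frac{\epsilon t}{1+t}\Big)B_1=E_1+\ell+\epsilon F_1 .
\tag{14}
$$

Averaging the second equation gives, exactly in $\epsilon$,

$$
E_1=-\langle\ell\rangle=-\partial_N\ln I=H(N-\epsilon)-H(-N).
\tag{15}
$$

At $\epsilon=0$ this equals $D(N)\equiv H(N)-H(-N)=1/N-\pi\cot\pi N$. With $\sigma(N)=\sin(\pi N)/\pi$, the solution of (14) and (11) at $\epsilon=0$ is

$$
NB_1=\ell-\pi\cot\pi N+\frac{e^{-N\ell}}{\sigma(N)} .
\tag{16}
$$

### 3.2 Two-loop expression

At order $\kappa^2$, the averaged equation gives $E_2=-\langle\ell F_1\rangle-2\langle\partial_NF_1\rangle$. Differentiating $\langle F_1\rangle=0$ with respect to $N$ shows that $\langle\partial_NF_1\rangle=-\langle\ell F_1\rangle$. We need $E_2$ only at $\epsilon=0$, where (14) and an integration by parts yield

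$$
E_2=\langle(\ell+E_1)F_1\rangle=\langle F_1(\partial_\ell+N)B_1\rangle=-N\Big\langle\frac{t}{1+t}B_1^2\Big\rangle .
\tag{17}
$$

This integral converges. To evaluate it term by term we insert $(1+t)^\tau$ and use

$$
P(\nu)=\int_{-i\pi}^{i\pi}\frac{d\ell}{2\pi i}\,e^{\nu\ell}\,t(1+t)^{\tau-1}=\frac{\Gamma(\tau)}{\Gamma(-\nu)\Gamma(1+\nu+\tau)}=\sigma(\nu)\Big[H(\nu)-\frac1\tau\Big]+\mathcal O(\tau).
$$

Abbreviate $C=\pi\cot\pi N$ and $\sigma=\sigma(N)$. Squaring (16) produces three terms:

$$
\begin{aligned}
P''(N)-2CP'(N)+C^2P(N)&=\sigma H''(N)-\frac{H(N)-1/\tau}{\sigma},\\
\frac2\sigma\big[P'(0)-CP(0)\big]&=-\frac{2}{\sigma\tau},\\
\frac{P(-N)}{\sigma^2}&=-\frac{H(-N)-1/\tau}{\sigma}.
\end{aligned}
$$

The first line uses $\sigma'=C\sigma$, $\sigma''=-\pi^2\sigma$ and $\pi^2+C^2=1/\sigma^2$. The poles in $\tau$ cancel in the sum. Since $I=\sigma/N$ at $\epsilon=0$,

$$
E_2\big|_{\epsilon=0}=-H''(N)+\frac{\Sigma(N)}{\sigma^2(N)} .
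\tag{18}
$$

It remains to extract the poles. With $N_0=\eta+2\kappa_0/\epsilon$, the coefficient of $\slashed n\chi$ in $\slashed nq'$ is

$$
u^{N_0-1}\,\big[\rho^{-\kappa_0/\epsilon}e^{\kappa/\epsilon^2}\big]\,t^{(\kappa-\kappa_0)/\epsilon}\;\Xi(\rho)\,(1+\kappa F_1+\dots).
$$

At fixed $N_0$, the quantities $(\kappa-\kappa_0)/\epsilon$, $N$ and $\Xi(\rho)/\Xi(\rho_0)$ are finite. The logarithm of the square bracket is linear in $\kappa_0$, and its poles do not depend on $\eta$, $u$ or $\rho$. All other poles are those of

$$
\ln\Xi(\rho_0)=\frac1\epsilon\int_0^{\kappa_0}\!d\kappa\,(E_1+\kappa E_2+\dots)\Big|_{N=N_0+2(\kappa-\kappa_0)/\epsilon}
=\frac{\kappa_0E_1}{\epsilon}+\kappa_0^2\Big(\frac{E_2}{2\epsilon}-\frac{\partial_NE_1}{\epsilon^2}\Big)+\dots,
$$

where the last expression is evaluated at $N_0$. By (15), $E_1=D-\epsilon H'+\mathcal O(\epsilon^2)$. The pole part is therefore

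$$
w(N_0)=\frac{\kappa_0D}{\epsilon}+\kappa_0^2\Big(\frac{E_2|_{\epsilon=0}+2H''}{2\epsilon}-\frac{D'}{\epsilon^2}\Big).
\tag{19}
$$

Up to a constant factor, the renormalization factor acts as $Z\,z^{\eta-1}=e^{w(N_0)}z^{N_0-1}$. This operator differs from the identity only by poles, so it is the $\overline{\rm MS}$ factor. We differentiate using $d\kappa_0/d\ln\mu=-2\epsilon\kappa_0$ and $dN_0/d\ln\mu=-4\kappa_0$. The terms $D'/\epsilon$ cancel, and we find

$$
\lambda=4\kappa_0,\qquad \mathcal E\simeq2\kappa_0D+2\kappa_0^2\big(E_2|_{\epsilon=0}+2H''\big).
\tag{20}
$$

Inserted into (6), the first-order terms reproduce the known one-loop kernel $-4Xa_s\Sigma$. The second-order term must equal $-8X^2a_s^2\tilde g$, which gives

$$
\tilde g(\eta)=H''(\eta)+\frac{\pi^2}{\sin^2\pi\eta}\big[H(\eta)+H(-\eta)\big]
=-4\zeta_3+\frac{\pi^4}{15}\,\eta+\mathcal O(\eta^2).
\tag{21}
$$

This function is analytic for $|{\rm Re}\,\eta|<1$. Its first term is the Mellin transform of $-\theta(1-x)\ln^2x/(1-x)$. To invert the second term for $x<1$, we close the contour to the left. The residue at $\eta=-m$, for $m\ge1$, is

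$$
x^{m-1}\Big[H^{(2)}_m+H^{(2)}_{m-1}-(H_m+H_{m-1})\ln x-\tfrac12\ln^2x-\tfrac{\pi^2}3\Big],
$$

where $H_m=\sum_{j\le m}1/j$ and $H_m^{(2)}=\sum_{j\le m}1/j^2$. These residues sum to

$$
\frac{1}{1-x}\Big[\frac{1+x}{x}\big({\rm Li}_2(x)+\ln x\ln(1-x)\big)-\frac12\ln^2x-\frac{\pi^2}3\Big].
$$

The second term of (21) is even in $\eta$, so $x$ times its inverse transform is invariant under $x\to1/x$. This fixes the region $x>1$. Using the reflection and inversion identities of the dilogarithm, we obtain for all $x>0$

$$
g(x)=\frac{\pi^2}{6x}-\frac{1+x}{x(1-x)}\,{\rm Li}_2(1-x)-\Big[\frac12+\theta(1-x)\Big]\frac{\ln^2x}{1-x}.
\tag{22}
$$

## 4 Renormalization of the gluon jet function

We return to QCD and set $X=C_F-C_A/2$, $\Delta=C_F-C_A$ and $c=1+\pi^2/6$. The local terms follow from the renormalized jet function $J_g=1+a_sJ_1+a_s^2J_2+\dots$, for which [2]

$$
J_1=\Delta(L^2-c),\qquad J_2=\frac{\Delta^2}{2}L^4-\frac{\beta_0\Delta}{3}L^3+\Delta(K_1-c\Delta)L^2+j_1L+j_0,
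\tag{23}
$$

$$
\begin{aligned}
j_1={}&C_F^2(\pi^2+4\zeta_3)-C_FC_A\Big(\frac{305}{27}+\frac{\pi^2}2+4\zeta_3\Big)+C_A^2\Big(\frac{296}{27}-\frac{11\pi^2}{18}\Big)\\
&+\frac{76}{27}C_FT_Fn_f-C_AT_Fn_f\Big(\frac{58}{27}-\frac{2\pi^2}9\Big).
\end{aligned}
$$

The constant $j_0$ is given in eq. (3.19) of [2]. The bare $C_A^2$ and $C_AT_Fn_f$ coefficients in [1] differ from those in the later paper [2], starting at the single pole. We use [2]. The non-local kernel does not depend on this choice.

At one loop $\tilde\gamma^{(1)}=4\Delta L-4X\Sigma$, with $\Sigma=-2\zeta_3\eta^2-2\zeta_5\eta^4-\dots$. At second order, (2) therefore reads

$$
2\partial_LJ_2=(4\Delta L-2\beta_0)J_1+16\zeta_3X\Delta+\tilde\gamma^{(2)}(L,0).
$$

Inserting (23) gives

$$
\tilde\gamma^{(2)}(L,0)=4\Delta K_1L+\varphi,\qquad \varphi=2j_1-2c\beta_0\Delta-16\zeta_3X\Delta .
$$

Combining this with (7) and (22), we find the complete anomalous dimension

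$$
\boxed{\begin{aligned}
\gamma(p^2,xp^2)={}&\big[(\Gamma_F-\Gamma_A)L-a_s^2\gamma'_{g,1}\big]\delta(1-x)+\Big(\Gamma_F-\frac{\Gamma_A}2\Big)\Gamma(1,x)\\
&+\Big(C_F-\frac{C_A}2\Big)\Big(\frac{\alpha_s}{2\pi}\Big)^2\left[\frac{h(x)}{1-x}\,\theta(1-x)+C_A\,g(x)\right]+\mathcal O(\alpha_s^3).
\end{aligned}}
\tag{24}
$$

The local coefficient is $\gamma'_{g,1}=4X[\tilde h(0)+C_A\tilde g(0)]-\varphi$. With $\tilde h(0)=C_F(\frac{\pi^2}2-2\zeta_3)-\frac{\pi^2}6\beta_0$, it becomes

$$
\begin{aligned}
\gamma'_{g,1}={}&C_FC_A\Big(\frac{808}{27}-\frac{11\pi^2}9-28\zeta_3\Big)-C_A^2\Big(\frac{790}{27}-\frac{11\pi^2}9-16\zeta_3\Big)\\
&-C_FT_Fn_f\Big(\frac{224}{27}-\frac{4\pi^2}9\Big)+C_AT_Fn_f\Big(\frac{188}{27}-\frac{4\pi^2}9\Big).
\end{aligned}
\tag{25}
$$

Unlike $h$, the new kernel $g$ has support on both sides of $x=1$. A kernel built only from the two-body terms would miss the integral of (24) by the constant $-16\zeta_3C_AXa_s^2$. Equation (21) shows that this constant is just the first Taylor coefficient of a non-trivial function, so the mismatch cannot be repaired by a local term.

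The result passes two checks, neither of which was used in the derivation.

1. **The local coefficient.** The constants dropped in Section 3 are of first order in $\kappa_0$. That calculation therefore yields a definite value $\tilde g(0)=-4\zeta_3$, with no input from the two-loop jet function. With this value, the terms of (25) that contain $C_F$ coincide with the two-loop coefficient $\gamma'_1$ of $\gamma'$ in the photon case [7]. Any other value would spoil the $C_FC_A$ term. In fact,
$$
\gamma'_{g,1}=\frac{X}{C_F}\,\gamma'_1+\gamma_1^g+\beta_1,
$$
where $\beta_1=\frac{34}3C_A^2-\frac{20}3C_AT_Fn_f-4C_FT_Fn_f$, and
$$
\gamma_1^g=C_A^2\Big(-\frac{692}{27}+\frac{11\pi^2}{18}+2\zeta_3\Big)+C_AT_Fn_f\Big(\frac{256}{27}-\frac{2\pi^2}9\Big)+4C_FT_Fn_f
$$
is the two-loop collinear anomalous dimension of the gluon [15].

2. **Reciprocity.** For an adjoint quark $X=Y$, and the inversion $z\to1/z$ exchanges the two Wilson lines. At the conformal point $\epsilon=-\beta_0a_s$ one then expects a reciprocity relation [16]: $\mathcal E$ should be an even function of $\eta+(\mathcal E+\beta_0a_s)/2$. Here $\mathcal E\simeq-\tilde\gamma$, and $\mathcal E^{(1)}=2C_A\Sigma-3C_A$ includes the usual collinear constant $-3C_F$ of a quark. Using $H=(\Sigma+D)/2$ and the identity $D^2-D'-2D/\eta=-\pi^2$, our result gives
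$$
\mathcal E^{(2)}-\tfrac12(\mathcal E^{(1)}+\beta_0)\,\partial_\eta\mathcal E^{(1)}\simeq2C_AK_1\Sigma-C_A(3C_A-\beta_0)D'-C_A^2\big[\Sigma''+2\pi\cot(\pi\eta)\,\Sigma'\big].
$$
The right-hand side is indeed even. This tests the odd part of $\tilde g$ for all $\eta$.

### 4.1 Evolution at next-to-leading order

Equation (2) can now be solved by the method of [2,7]. Define

$$
\{a_\Gamma,\;a_{\gamma'},\;S_g\}=-\int_{\mu_j}^{\mu}\frac{d\mu'}{\mu'}\Big\{\Gamma_F-\Gamma_A,\;\;a_s^2\gamma'_{g,1},\;\;(\Gamma_F-\Gamma_A)\ln\frac{\mu'}{\mu_j}\Big\},
$$

and write $J_g(p^2,\mu_j)=\mathcal J(L)$. A power $(-p^2)^\eta$ evolves into a multiple of $(-p^2)^{\eta+a_\Gamma}$. The logarithm of the prefactor is the integral of $-\tilde\gamma$ along this trajectory. For $|a_\Gamma|<1$ this gives

$$
\begin{aligned}
J_g(p^2,\mu)={}&e^{-2S_g-a_{\gamma'}}\,\mathcal J(\partial_\eta)\Big(\frac{-p^2-i0}{\mu_j^2}\Big)^{\eta+a_\Gamma}
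\left[e^{-2\gamma_Ea_\Gamma}\frac{\Gamma(1-\eta-a_\Gamma)\,\Gamma(1+\eta)}{\Gamma(1+\eta+a_\Gamma)\,\Gamma(1-\eta)}\right]^{X/\Delta}\\
&\times\exp\left[\frac{X}{2\pi\beta_0}\int_{\alpha_s(\mu_j)}^{\alpha_s(\mu)}d\alpha\;\big(\tilde h+C_A\tilde g\big)\big(\eta+a_\Gamma(\alpha)\big)\right]\Bigg|_{\eta=0},
\end{aligned}
\tag{26}
$$

where $a_\Gamma(\alpha)$ is evaluated at the scale at which the coupling equals $\alpha$. With the one-loop $\mathcal J$ and the three-loop cusp anomalous dimension and $\beta$-function, this is the solution at next-to-leading order in renormalization-group improved perturbation theory.

The same kernel governs the soft-quark soft function $S$ of $gg\to h$. This function is convolved with two jet functions, in a term that is scale independent up to cutoff corrections [1,3]. Acting on a power $(\ell_+\ell_-)^\eta$ of its argument, the anomalous dimension of $S$ is therefore $-2\tilde\gamma(L,-\eta)$ up to local terms.

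### 4.2 Three-loop logarithms

The coefficient of $L$ in the anomalous dimension is $\Gamma_F-\Gamma_A$ to all orders [2]. At third order, (2) then gives

$$
2\partial_LJ_3=\big[\tilde\gamma^{(1)}(L,\partial_L)-4\beta_0\big]J_2+\big[\tilde\gamma^{(2)}(L,\partial_L)-2\beta_1\big]J_1+4\Delta K_2L+\text{const},
$$

with derivatives ordered to the right. From (4) and (21),

$$
\tilde\gamma^{(2)}(L,\eta)=4\Delta K_1L+\varphi+4X\Big[(2\beta_0-6C_F)\zeta_3-\frac{\pi^4}{15}\Delta\Big]\eta+\mathcal O(\eta^2).
$$

Integrating over $L$, we obtain

$$
\begin{aligned}
J_3={}&\frac{\Delta^3}{6}L^6-\frac{\beta_0\Delta^2}{3}L^5+\Delta\Big(\Delta K_1-\frac{c\Delta^2}{2}+\frac{\beta_0^2}{6}\Big)L^4\\
&+\Delta\Big(\frac\varphi2+\frac43c\beta_0\Delta+\frac{40}3\zeta_3X\Delta-\frac23\beta_0K_1-\frac{\beta_1}3\Big)L^3\\
&+\Big[\Delta(j_0+K_2-c\Delta K_1)-\beta_0j_1-X\Delta\Big(12\zeta_3C_F+\frac{2\pi^4}{15}\Delta\Big)\Big]L^2+\mathcal O(L).
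\end{aligned}
\tag{27}
$$

The terms down to $L^3$ already follow from the results of [2]. The $L^2$ term requires the non-local two-loop kernel and is new.

## 5 Conclusion

We have derived the complete two-loop anomalous dimension of the radiative gluon jet function, which was left open in [1,2,10]. It consists of the photon kernel with a modified colour factor, a local term, and the three-body kernel (22). The last of these correlates the soft quark with both Wilson lines and has no counterpart in the photon case. All non-local terms are proportional to $C_F-C_A/2$, so through two loops the evolution is local at leading colour.

The result provides the next-to-leading-order evolution of the jet function, the non-local two-loop evolution of the $gg\to h$ soft function, and the three-loop logarithms down to $L^2$. The single logarithm and the constant at three loops are not determined here. They require three-loop information, for which (27) can serve as a check.

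## References

[1] M. Schnubel, *The two-loop radiative gluon jet function for $gg\to h$ via a light quark loop*, arXiv:2110.05322.

[2] Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, *Radiative quark jet function with an external gluon*, arXiv:2112.00018.

[3] Z. L. Liu, M. Neubert, M. Schnubel and X. Wang, *Factorization at next-to-leading power and endpoint divergences in $gg\to h$ production*, arXiv:2212.10447.

[4] M. Beneke et al., *Next-to-leading power endpoint factorization and resummation for off-diagonal "gluon" thrust*, arXiv:2205.04479.

[5] B. O. Lange and M. Neubert, *Renormalization-group evolution of the $B$-meson light-cone distribution amplitude*, hep-ph/0303082.

[6] V. M. Braun, Y. Ji and A. N. Manashov, *Two-loop evolution equation for the $B$-meson distribution amplitude*, arXiv:1905.04498.

[7] Z. L. Liu and M. Neubert, *Two-loop radiative jet function for exclusive $B$-meson and Higgs decays*, arXiv:2003.03393.

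[8] Z. L. Liu, G. Tang and Z.-Y. Wang, *RG evolution of the $B$-meson LCDA and radiative jet function at three loops*, arXiv:2611.18206.

[9] Y. Ji, B.-X. Shi, X. Wang and Y.-M. Wang, *Three-loop evolution for soft functions of exclusive $B$-meson and Higgs decays*, arXiv:2611.18204; Y.-K. Huang et al., arXiv:2611.18202.

[10] M. Beneke, Y. Ji and X. Wang, *Renormalization of the next-to-leading-power $\gamma\gamma\to h$ and $gg\to h$ soft quark functions*, arXiv:2403.17738.

[11] L. F. Alday and J. Maldacena, *Comments on operators with large spin*, arXiv:0708.0672.

[12] B. Basso, *Exciting the GKP string at any coupling*, arXiv:1010.5237; A. V. Belitsky, *OPE for null Wilson loops and open spin chains*, arXiv:1110.1063.

[13] S. Moch, J. A. M. Vermaseren and A. Vogt, *The three-loop splitting functions in QCD: the non-singlet case*, hep-ph/0403192.

[14] I. I. Balitsky and V. M. Braun, *Evolution equations for QCD string operators*, Nucl. Phys. B 311 (1989) 541.

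[15] T. Becher and M. Neubert, *On the structure of infrared singularities of gauge-theory amplitudes*, arXiv:0903.1126.

[16] B. Basso and G. P. Korchemsky, *Anomalous dimensions of high-spin operators beyond the leading order*, hep-th/0612247.
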